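# Springer's theorem over semilocal rings from one alternating matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gille and Neher proved that a nonsingular quadratic form over a semilocal ring is isotropic if it becomes isotropic over a finite étale or one-generated algebra of odd degree. We give a short proof by linear algebra. A zero of the form over a one-generated algebra of degree $d$ determines an alternating $d\times d$ matrix, and each vector in its kernel gives a zero over the base ring. The proof uses no induction on the degree, no group schemes and no cohomology, and it does not assume Springer's theorem for fields.

## 1. Introduction

Rings are commutative with $1$, and "residue field" refers to a maximal ideal. Let $q$ be a quadratic form on a finitely generated projective $R$-module $M$, with polar form $b(x,y)=q(x+y)-q(x)-q(y)$. We keep the letters $q,b$ after extending scalars.

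A vector $x$ is *null* if $q(x)=0$. It is *isotropic* if it is null and unimodular, that is, nonzero over every residue field. The form is *isotropic* if it has an isotropic vector. It is *nonsingular* if, over every $R$-algebra that is a field, every nonzero null vector $x$ has $b(x,\cdot)\ne0$. An $R$-algebra is *one-generated of degree $d$* if it is isomorphic to $R[X]/(P)$ with $P$ monic of degree $d$. These are the definitions of [GN1].

**Theorem A** (Gille–Neher [GN1, Theorem 2.1]). *Let $R$ be a semilocal ring and $q$ a nonsingular quadratic form on a finitely generated projective $R$-module $M$. Let $S$ be a finite $R$-algebra of constant odd degree $d$ that is étale or one-generated. If $q$ is isotropic over $S$, then it is isotropic over $R$.*

There is no assumption on $2$ or on the residue fields.

### Previous proofs

For fields the theorem is due to Artin and Springer [Sp]; see [EKM, 18.5] for all characteristics. Panin–Rehmann [PR] and Panin–Pimenov [PP] treated noetherian local and semilocal domains with $2$ invertible and infinite residue fields. Scully [Sc] addressed finite residue fields, but [GN1] reports a gap in that argument.

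The proof of Theorem A in [GN1] lowers the degree from $d$ to $d-2$ repeatedly. It has four substantial inputs:

- Springer's theorem for fields;
- Demazure's conjugacy theorem for parabolic subgroups (SGA 3), to lift isotropic vectors;
- Deligne's trace (SGA 4) and flat cohomology, for rank two;
- a result of Bayer-Fluckiger, First and Parimala [BFP], for étale algebras.

In 2026 Gille and Neher [GN2, §9] extended the theorem to LG rings, which include semilocal rings. They cover one-generated algebras, and étale algebras under an additional condition on $R$. That proof is again an induction on the degree. It uses representable "Springer functors" and homogeneous spaces of reductive group schemes. These are the two proofs of Theorem A that I know.

### What is new

We replace the induction by a single identity, valid for any quadratic form over any ring (Lemma 1). The odd degree then enters through the fact that an alternating matrix of odd size is singular. The identity also proves the field case (Lemma 2). The other three inputs are replaced by short direct arguments (Lemma 3, §4 and §5).

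Sections 2–5 prove Theorem A completely. They use linear algebra, the Chinese remainder theorem (CRT), and these standard facts:

- a finite algebra over a semilocal ring is semilocal, and its maximal ideals lie over maximal ideals;
- the rank of a finitely generated projective module is locally constant, and open-closed subsets of the spectrum correspond to idempotents;
- over a semilocal ring, such a module is free if its rank is constant.

Section 6 is not needed for Theorem A. It shows that the same proof works over LG rings, with no additional condition in the étale case.

Several ingredients are borrowed. Choosing a good vector over the residue fields and lifting it is the strategy of [PR] and [GN1]. Using an auxiliary extension of odd degree for étale algebras follows [BFP]. The binomials in Lemma 1 are the classical equations of the rational normal curve, and the map $\rho$ in §3 is the classical parametrization of a quadric from a point. Related skew-symmetric matrices are used in [FGP, §2] to study rational curves on quadrics.

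### First reductions

Write $R$ as a finite product of nonzero rings over which $M$ has constant rank. Treating each factor separately, we may assume that $M$ is free. Its rank is at least $2$, since over a residue field of $S$ an isotropic vector $v$ has $b(v,v)=0$ and $b(v,\cdot)\neq0$. If $d=1$ then $S=R$, so in proving Theorem A we may assume $d=2m+1\ge3$.

## 2. The alternating matrix

In this section $R$ is any ring and $q$ is any quadratic form on a free module $M$ of finite rank. Let $P=\sum_{i=0}^d p_iX^i$ be monic of degree $d$, let $S=R[X]/(P)$, and let $\theta\in S$ be the class of $X$. Fix a null vector
$$v=v_0+v_1\theta+\dots+v_{d-1}\theta^{d-1}\in M_S,\qquad v_i\in M.$$
For a column vector $y=(y_0,\dots,y_{d-1})\in R^d$, put
$$\varphi(y)=\sum_{i<d}y_iv_i\in M,\qquad y_d=-\sum_{i<d}p_iy_i,\qquad Ty=(y_1,\dots,y_d).$$

**Lemma 1.** *There is an alternating $d\times d$ matrix $A=A(v)$, whose construction commutes with extension of scalars, such that*
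$$q(\varphi(y))=y^{\mathsf t}A\,Ty\qquad\text{for all }y\in R^d.\tag{1}$$
*In particular, if $Ay=0$ then $\varphi(y)$ is null.*

*Proof.* Since $v$ is null, $q(\sum v_iX^i)=PG$ for a unique polynomial $G=\sum g_iX^i$, of degree at most $d-2$. Thus the quadratic form
$$F(Y_0,\dots,Y_d)=q\Big(\sum Y_iv_i\Big)-\Big(\sum p_iY_i\Big)\Big(\sum g_iY_i\Big)$$
vanishes under the substitution $Y_i=X^i$. This says that, for each $n$, the coefficients in $F$ of the monomials $Y_iY_{n-i}$ with $i\le n-i$ add up to zero.

For each $n$, list these monomials by increasing $i$. Then $F$ is a unique linear combination of the differences of consecutive monomials in the lists. These differences are
$$D_{ij}=Y_iY_{j+1}-Y_jY_{i+1},\qquad 0\le i<j\le d-1.$$
Write $F=\sum_{i<j}a_{ij}D_{ij}$, and put $a_{ji}=-a_{ij}$, $a_{ii}=0$ and $A=(a_{ij})$. Then
$$F=\sum_{0\le i,j<d}a_{ij}Y_iY_{j+1}.$$
Substitute $Y_i=y_i$. Since $\sum_{i\le d}p_iy_i=0$, this gives (1). Finally, $Ay=0$ implies $y^{\mathsf t}A=0$. ∎

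It remains to find a kernel vector $y$ for which $\varphi(y)$ is unimodular. Over a field there always is one.

**Lemma 2** (Springer's theorem for one-generated algebras over a field). *If $R$ is a field, $d$ is odd and $v$ is isotropic, then $\varphi(y)$ is isotropic for some $y\in\ker A$.*

*Proof.* An alternating matrix has even rank, so $K=\ker A\ne0$. By Lemma 1 it suffices to rule out $\varphi(K)=0$. Suppose this holds. Polarizing (1) gives, for $y\in K$ and every $z\in R^d$,
$$0=b(\varphi(y),\varphi(z))=y^{\mathsf t}ATz+z^{\mathsf t}ATy=z^{\mathsf t}ATy.$$
So $TK\subseteq K$.

Regard $y\in K$ as the linear form on $S$ with $\theta^i\mapsto y_i$. Then $Ty$ is the form $s\mapsto y(\theta s)$, and hence
$$(\mathrm{id}_M\otimes y)(\theta^nv)=\varphi(T^ny)=0\qquad\text{for all }n\ge0.$$
Thus $y$ vanishes on the ideal generated by the coordinates of $v$, which is $S$. So $K=0$, a contradiction. ∎

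## 3. One-generated algebras, rank at least three

Over a semilocal ring we first move $v$ so that $A(v)$ has rank $d-1$ over every residue field. This needs two observations.

**(a)** If $v$ is null and $t$ is any vector, then
$$\rho(v,t)=b(v,t)\,t-q(t)\,v$$
is null, as one sees by expanding.

**(b)** Let $q$ be nonsingular of dimension at least $3$ over a field, and let $e,f$ be null with $b(e,f)\ne0$. Then some $h$ orthogonal to $e$ and $f$ has $q(h)\neq0$. Indeed, the space is $\langle e,f\rangle\perp W$ with $W\ne0$. If $q$ vanished on $W$, every vector of $W$ would be null and orthogonal to the whole space.

**Lemma 3.** *Let $S$ be a semilocal ring and $q$ a nonsingular form on a free $S$-module $V$ of rank at least $3$. Let $v\in V$ be isotropic, and let $x\in V$ be isotropic over every residue field. Then there is a null vector $u=\rho(v,t)$ such that $b(u,x)$ is a unit.*

*Proof.* We need $t\in V$ such that
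$$b(u,x)=b(v,t)\,b(x,t)-q(t)\,b(v,x)$$
is a unit. By CRT we may assume that $S$ is a field. If $b(v,x)\ne0$, use (b) to take $t$ orthogonal to $v$ and $x$ with $q(t)\ne0$. If $b(v,x)=0$, take $t$ outside the hyperplanes $v^\perp$ and $x^\perp$. This is possible because no vector space is a union of two proper subspaces. ∎

**Proof of Theorem A for $S=R[X]/(P)$ and $\operatorname{rank}M\ge3$.** Let $J$ be the Jacobson radical of $R$, and recall that $d=2m+1\ge3$.

*Step 1: choose $v$.* Over each residue field of $R$, Lemma 2 gives an isotropic vector $e$. Choose $t$ with $b(e,t)\ne0$. Then $f=\rho(e,t)$ is null and $b(e,f)=b(e,t)^2\neq0$. Take $h$ as in (b), and rescale $f$ so that $b(e,f)=-q(h)$. By CRT we obtain $e,h,f\in M$ such that $c=b(e,f)$ is a unit and, as polynomials in $\alpha,\beta,\gamma$,
$$q(\alpha e+\beta h+\gamma f)\equiv c\,(\alpha\gamma-\beta^2)\pmod J.\tag{2}$$

Put
$$x=e+h\theta^m+f\theta^{2m}\in M_S.$$
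By (2), $q(x)\equiv0$ and $b(x,f)\equiv c$ modulo $JS$. So $x$ is isotropic over every residue field of $S$. Since $q$ is isotropic over $S$, Lemma 3 gives a null vector $u\in M_S$ with $b(u,x)$ a unit. Then
$$v=x-\frac{q(x)}{b(u,x)}\,u$$
is null and congruent to $x$ modulo $J$.

*Step 2: compute $A(v)$ modulo $J$.* By (2), the polynomial $q(e+hX^m+fX^{2m})$ vanishes modulo $J$. So in the construction of Lemma 1 we have $G\equiv0$ and
$$F\equiv c\,(Y_0Y_{2m}-Y_m^2)=c\sum_{i=0}^{m-1}D_{i,\,2m-1-i}\pmod J,$$
where the sum telescopes. Therefore
$$A(v)=\begin{pmatrix}B&a\\-a^{\mathsf t}&0\end{pmatrix},\tag{3}$$
where, modulo $J$, the column $a$ is zero and the $2m\times2m$ block $B$ is antidiagonal with entries $\pm c$. In particular, $B$ is invertible over $R$.

*Step 3: solve a linear system.* Put $y=(-B^{-1}a,\,1)\in R^d$. The first $2m$ entries of $Ay$ vanish. The last entry therefore equals $y^{\mathsf t}Ay$, which is $0$ because $A$ is alternating. So $Ay=0$, and $\varphi(y)$ is null by Lemma 1.

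Modulo $J$ we have $y\equiv(0,\dots,0,1)$, so $\varphi(y)\equiv v_{2m}\equiv f$. Hence $\varphi(y)$ is unimodular. ∎

## 4. Rank two

Here $S$ may be any $R$-algebra that is projective of constant odd rank $d$.

By CRT, $M$ has a basis $e_1,e_2$ with $q(e_1)$ a unit. After scaling $q$, we have $q(x,y)=x^2-axy+cy^2$ with $a,c\in R$. The element $a^2-4c$ is a unit. Otherwise $q$ would become the square of a linear form, hence singular, over the algebraic closure of some residue field.

If $(x,y)\in S^2$ is isotropic, then $y$ is a unit, because a maximal ideal containing $y$ would contain $x$. So
$$\pi(Z)=Z^2-aZ+c$$
has the root $z=x/y$ in $S$. It suffices to find a root $r\in R$, since $(r,1)$ is then isotropic.

Let $C=R[Z]/(\pi)=R\oplus R\zeta$, where $\zeta$ is the class of $Z$. Let $\sigma$ be the involution of $C$ with $\sigma(\zeta)=\zeta'=a-\zeta$. The element $\zeta-\zeta'$ is a unit, as its square is $a^2-4c$. In $S\otimes_RC$ we have $(z-\zeta)(z-\zeta')=0$. Hence
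$$S\otimes_RC=E\oplus E',$$
where $E$ and $E'$ are the kernels of multiplication by $z-\zeta$ and $z-\zeta'$. These are finitely generated projective $C$-modules, and $1\otimes\sigma$ exchanges them.

Since $d$ is odd, exactly one of $E,E'$ has odd rank at each prime of $C$. Let $\varepsilon\in C$ be the idempotent that equals $1$ exactly where $E$ has odd rank. Then $\sigma(\varepsilon)=1-\varepsilon$. The element
$$r=\varepsilon\zeta+(1-\varepsilon)\zeta'=\varepsilon\zeta+\sigma(\varepsilon\zeta)$$
is a trace from $C$, so it lies in $R$. It satisfies $\pi(r)=\varepsilon\pi(\zeta)+(1-\varepsilon)\pi(\zeta')=0$. ∎

Theorem A is now proved for one-generated algebras in all ranks.

## 5. Étale algebras

Let $S$ be étale of odd degree $d\ge3$. Put $N=(d^2)!$ and
$$R'=R[Z]/(Z^{N+1}-Z+1),\qquad S'=S\otimes_RR'.$$
The ring $R'$ is semilocal and one-generated of odd degree over $R$. In a field with at most $d^2$ elements, every $z$ satisfies $z^{N+1}=z$. So every residue field of $R'$ has more than $d^2$ elements.

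Fix a basis of $S'$ over $R'$. For $s\in S'$, the determinant
$$\Delta(s)=\det(1,s,\dots,s^{d-1})$$
is a polynomial of degree less than $d^2$ in the coordinates of $s$. Let $k$ be a residue field of $R'$, with algebraic closure $\bar k$. The algebra $S'\otimes_{R'}\bar k\cong\bar k^{\,d}$ is generated by any element with distinct components, so $\Delta$ is a nonzero polynomial over $k$. As $|k|>d^2$, it takes a nonzero value on $k^d$.

By CRT, $\Delta(s)$ is a unit for some $s\in S'$. Thus $S'$ is one-generated of degree $d$ over $R'$.

The form $q$ is isotropic over $S$, hence over $S'$. Applying the one-generated case first to $S'/R'$ and then to $R'/R$ shows that it is isotropic over $R$. This completes the proof of Theorem A. ∎

## 6. Complement: LG rings

A ring $R$ is an *LG ring* if every polynomial over $R$ in finitely many variables that takes a nonzero value over each residue field takes a unit value over $R$. Semilocal rings are LG by CRT. We use two facts from [EG]: a finite algebra over an LG ring is LG, and a finitely generated projective module of constant rank over an LG ring is free.

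**Theorem B.** *Let $q$ be a nonsingular quadratic form on a finitely generated projective module $M$ over an LG ring $R$. Let $S$ be an $R$-algebra that is finitely generated projective of constant odd rank. Suppose that $S\otimes_R\bar k$ is one-generated for every residue field $k$, as is the case when $S$ is étale or one-generated. If $q$ is isotropic over $S$, then it is isotropic over $R$.*

*Proof.* The first reductions are unchanged. In §4, obtain the basis by applying the LG property to $q(e_1)\det(e_1,e_2)$. In §5, the hypothesis on $S$ says that $\Delta$ is a nonzero polynomial over each residue field, and the LG property of $R'$ replaces CRT. This leaves the case $S=R[X]/(P)$ with $d\geq 3$ and $M$ free of rank at least $3$.

Fix an isotropic vector $v\in M_S$. For $s\in S$ and $t,x\in M_S$, the vector
$$v'=s\,\rho(\rho(v,t),x)=\sum_{i<d}v_i'\theta^i$$
is null by (a). Write $A(v')$ in blocks as in (3), and put
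$$y=(-\operatorname{adj}(B)\,a,\ \det B),\qquad w=\sum_{i<d}y_iv'_i.$$
For $\lambda\in M^*$, the element $\det(B)\,\lambda(w)$ is a polynomial in the $R$-coordinates of $(s,t,x,\lambda)$.

This polynomial takes a nonzero value over each residue field $k$. Take $x=e+h\theta^m+f\theta^{2m}$ as in Step 1, take $t$ from Lemma 3 applied to $S\otimes_Rk$, and put $s=b(\rho(v,t),x)^{-1}$. Since $x$ is null, $v'=x$. By Step 2, $\det B\ne0$ and $w=\det(B)f\ne0$, so some $\lambda$ has $\lambda(w)\neq0$.

By the LG property, $\det(B)\,\lambda(w)$ is a unit for some choice of the parameters over $R$. Then $w$ is unimodular and $B$ is invertible. As in Step 3, $A(v')y=0$, so $w$ is null by Lemma 1. ∎
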